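\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\T}{\mathcal{T}}

\begin{document}

\title{Short certificates for compressed $3$-spheres and unknots}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that $3$-sphere recognition lies in NP for Dehn fillings whose
slopes are written in binary, although such a filling may need
exponentially many tetrahedra.
As an application, a knot diagram with $\tau$ twist regions and $c$
crossings can be tested for unknottedness in time
$\tau^{O(\tau)}(\log c)^{O(1)}$.
We also prove that $3$-sphere recognition lies in NP for Heegaard
diagrams of arbitrary genus given by normal coordinates, and that unknot
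recognition lies in NP for knots given by normal coordinates on a
surface.
\end{abstract}

\maketitle

\section{Introduction}

A \textit{triangulation} is a finite collection of tetrahedra, with
faces glued in pairs by affine maps, whose quotient is a compact
orientable $3$-manifold.
The manifold may be disconnected and may have boundary.
We call a closed $3$-manifold \textit{free} if each of its components is
$S^3$ or a connected sum of copies of $S^1\times S^2$.
A decision problem \textit{lies in NP} if every positive instance has a
certificate which can be verified in time polynomial in the size of the
instance.

\begin{definition} \label{def:filling}
A \textit{filling description} of a closed $3$-manifold $Y$ consists of
\begin{itemize}
\item[(1)] a triangulated $3$-manifold $M$ whose boundary is a union of
tori, and
\item[(2)] a slope on each boundary torus, given as a combination of
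edges with integer coefficients written in binary,
\end{itemize}
such that $Y$ is the Dehn filling of $M$ along these slopes.
\end{definition}

A link diagram with rational surgery coefficients gives a filling
description in polynomial time (cf.~\cite{HLP99}).
In contrast, a filling description cannot be turned into a triangulation
of $Y$ in polynomial time.
The lens space $L(2k,1)$ has a filling description of size $O(\log k)$,
and every triangulation of it has at least $2k-3$
tetrahedra~\cite{JRT09}.

\begin{definition} \label{def:heegaard}
A \textit{compressed Heegaard diagram} $(\Sigma,\alpha,\beta)$ consists
of
\begin{itemize}
\item[(1)] a triangulated closed connected orientable surface $\Sigma$,
and
\item[(2)] two normal multicurves $\alpha$ and $\beta$, given by normal
coordinates written in binary, each of which cuts $\Sigma$ into planar
pieces.
\end{itemize}
\end{definition}

Such a diagram represents the manifold obtained from $\Sigma\times[0,1]$
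by attaching $2$-handles along $\alpha\times\{0\}$ and
$\beta\times\{1\}$ and capping off the boundary spheres.
The genus is part of the input, and the number of intersections of
$\alpha$ and $\beta$ may be exponential in the size of the input.
Ennes and Maria~\cite{EM25} studied these diagrams and gave polynomial
time algorithms for manipulating them and for computing their homology.

Rubinstein~\cite{Rubinstein95} and Thompson~\cite{Thompson94} showed
that the $3$-sphere can be recognized.
Ivanov~\cite{Ivanov08} and Schleimer~\cite{Schleimer11} placed the
problem in NP, and Hass, Lagarias and Pippenger~\cite{HLP99} did the
same for the unknot.
Lackenby~\cite{Lackenby26} recently extended the latter result to every
fixed link type.
For certificates that a manifold is not the $3$-sphere,
see~\cite{Zentner18,BS26}.
In all of these results the input is a list of tetrahedra or crossings.
Applied to the descriptions above, the theorem of Ivanov and Schleimer
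gives certificates of exponential size.
Jaco and Sedgwick~\cite{JS03} gave an algorithm which finds the
$3$-sphere fillings of a manifold with one boundary torus.
As far as we know, it has been open whether $3$-sphere recognition lies
in NP for either Definition~\ref{def:filling} or
Definition~\ref{def:heegaard}.

We answer both questions affirmatively.
In Section~\ref{sec:filling}, we prove that $3$-sphere recognition lies
in NP for filling descriptions.
As an application, we obtain an unknot recognition algorithm whose
running time, for a fixed number of twist regions, is polynomial in the
logarithm of the number of crossings.
In Section~\ref{sec:curves}, we describe the exterior of a normal
multicurve as a Dehn filling of polynomial size.
It follows that $3$-sphere recognition for compressed Heegaard diagrams
and unknot recognition for normal curves lie in NP.

\section{A certificate for a Dehn filling}
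\label{sec:filling}

Let $0<p<q$ be coprime integers, and let $\Delta(p,q)$ be a tetrahedron
whose vertices $v_0,v_1,v_2,v_3$ have \textit{heights} $0,p,q,p+q$.
The two faces containing $v_0v_3$ are \textit{outer}, and the other two
are \textit{inner}.
We define the \textit{block} $V(p,q)$ recursively, using gluings which
preserve the order of the vertices.
The block $V(1,2)$ is $\Delta(1,2)$ with its inner faces glued together.
Otherwise, let $\{p',q'\}=\{p,q-p\}$ with $p'<q'$.
Then $V(p,q)$ is obtained by gluing each inner face of $\Delta(p,q)$ to
the boundary face of $V(p',q')$ with the same height differences.

A block is a layered solid torus (see~\cite[Section~4]{JS03}).
It has one vertex, and its boundary consists of the outer faces of
$\Delta(p,q)$.
The heights define a homotopy equivalence
$V(p,q)\to\mathbb{R}/\mathbb{Z}$, so no edge is null-homotopic in the
block.
The preimage of $1/2$ is a normal disk, which we call the
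\textit{meridian disk}.
In every tetrahedron it has a quadrilateral separating $v_0v_1$ from
$v_2v_3$.
We call the link of the vertex the \textit{vertex disk}.

For a slope $\sigma$ on a one-vertex torus, we write $V(\sigma)$ for the
layered solid torus with that boundary and with meridian $\sigma$.
It is a block unless the intersection numbers of $\sigma$ with the edges
are $(1,1,2)$ or $(0,1,1)$.
In these two \textit{exceptional} cases, we take $V(1,2)$ with one or
two further tetrahedra layered on it.
The meridian disk and the vertex disk extend normally over these
tetrahedra.

A \textit{compressed triangulation} $\T$ is a triangulation of a closed
manifold, presented by gluing in pairs the faces of $t$ \textit{plain}
tetrahedra and the boundary faces of $b$ blocks.
Each block is recorded by $p$ and $q$ in binary.
Put $c(\T)=t+11b$.
The boundary of a block need not be embedded in the manifold, and
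intersections with a block are always taken before the gluing.
To compute $H_1$, we may replace each block by its two boundary faces
and one $2$-cell attached along its meridian.
Hence $H_1$ can be computed in polynomial time.

A filling description with $t$ tetrahedra gives, in polynomial time, a
compressed triangulation with $c(\T)=O(t)$.
Indeed, in each boundary torus choose a maximal tree and two further
edges which, together with the tree, cut the torus into a disk.
Attach the mapping cylinder of the map which collapses the tree.
It is a copy of $T^2\times I$, and the cylinders of the chosen edges cut
it into a ball, which we triangulate by coning.
The new boundary torus has one vertex, and we attach $V(\sigma)$ to it.
The tetrahedra of an exceptional $V(\sigma)$ are counted as plain.

An \textit{almost normal} surface consists of normal disks and exactly
one octagon.
A triangulation of a closed manifold is \textit{$0$-efficient} if every
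normal sphere is a vertex link.
To \textit{crush} a normal sphere, we delete every tetrahedron $abcd$ in
which it has a quadrilateral, say separating $ab$ from $cd$, and
identify $acd$ with $bcd$ and $abc$ with $abd$.
Chains of these identifications pair the faces of the remaining
tetrahedra.

\begin{lemma}[{\cite{JR03}, \cite[Theorem~2]{Burton14}}]
\label{lem:crush}
Crushing a normal sphere in a triangulation of a closed orientable
manifold $Y$ gives a triangulation of a manifold obtained from $Y$ by
undoing connected sums and deleting components homeomorphic to $S^3$,
$S^1\times S^2$, $\mathbb{R}P^3$ or $L(3,1)$.
\end{lemma}

\begin{lemma}[{\cite{Rubinstein95,Thompson94}, \cite[Section~5]{JR03}}]
\label{lem:efficient}
A closed connected orientable manifold with a $0$-efficient
triangulation is irreducible.
It is $S^3$ if and only if the triangulation has more than one vertex or
contains an almost normal sphere.
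\end{lemma}

\begin{lemma}[{\cite[Section~3]{JS03}}]
\label{lem:slopes}
If the boundary of a triangulated compact orientable $3$-manifold is a
one-vertex torus, then only finitely many slopes occur in the boundaries
of normal surfaces.
\end{lemma}

As in~\cite{Schleimer11}, which follows an algorithm of Casson, our
certificate is a sequence of crushings.
A block may have exponentially many tetrahedra, so we use only spheres
which either leave a block intact or destroy all of it.
To find enough such spheres, we allow the slope of one block to change.

A normal or almost normal surface in $\T$ is \textit{standard} if it
meets every block in copies of the meridian disk and the vertex disk.
Its \textit{coordinates} are the numbers of these copies, together with
the numbers of disks of each type in the plain tetrahedra.
Each pair of glued faces gives three matching equations.
Standard surfaces correspond to the nonnegative integer solutions which
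satisfy the usual conditions on quadrilaterals and octagons.
The Euler characteristic is a linear function of the coordinates.
We use the same terms when one block has been replaced by an exceptional
solid torus.

An \textit{admissible sphere} for $\T$ is a standard sphere $S$, other
than a vertex link, such that either
\begin{itemize}
\item[(1)] $S$ lies in $\T$, or
\item[(2)] $S$ lies in a triangulation obtained from $\T$ by replacing
one block with some $V(\lambda)$, and $S$ contains exactly one meridian
disk of $V(\lambda)$.
\end{itemize}
The replacement in (2) is a Dehn surgery on the core of the block.

An almost normal sphere can be made normal by a subdivision of bounded
size.
Suppose that the octagon lies in a plain tetrahedron $0123$ and meets
the edges $01$ and $23$ twice.
Introduce two interior vertices $u,w$ and replace the tetrahedron with
\[
u012,\quad u013,\quad w023,\quad w123,\quad
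uwij\quad(i\in\{0,1\},\ j\in\{2,3\}).
\]
Take the triangles at $0$ and $1$ in the first two tetrahedra, the
triangles at $2$ and $3$ in the next two, and the quadrilateral
separating $wi$ from $uj$ in each $uwij$.
They form a normal disk with the same boundary as the octagon.
The triangles of $0123$ are replaced by the corresponding vertex links.

Let $S$ be an admissible sphere which is normal or contains a meridian
disk.
We make the replacement in (2) if there is one, subdivide as above if
$S$ is almost normal, and crush $S$.
We call the result the \textit{reduction} of $\T$ along $S$.

\begin{lemma} \label{lem:reduction}
Let $\T$ be a compressed triangulation of $Y$.
\begin{enumerate}
\item
Given the coordinates of $S$, and the replacement if there is one, we
can check in polynomial time that the reduction $\T^*$ along $S$ is
defined, and compute it as a compressed triangulation.
\item
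Every block of $\T^*$ is a block of $\T$, and $c(\T^*)<c(\T)$.
\item
Suppose that $H_1(Y)$ is torsion-free.
Then the manifold containing any admissible sphere has torsion-free
first homology, and $Y$ is free if and only if the manifold of $\T^*$ is
free.
\end{enumerate}
\end{lemma}

\begin{proof}
The matching equations and the Euler characteristic are checked
directly.
Consider the points of $S$ on the edges which are not interior to
blocks.
The parallel arcs at a corner of a face pair two intervals of these
points, and the orbits of the pairings correspond to the components of
$S$.
They can be counted in polynomial time by the algorithm of Agol, Hass
and Thurston~\cite{AHT06}.
A standard sphere is a vertex link exactly when it consists of triangles
and vertex disks.

A block in which $S$ has no meridian disk survives the crushing.
If $S$ has a meridian disk in a block, then all of its tetrahedra are
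deleted.
In each of them, $v_0v_1v_3$ is identified with $v_0v_1v_2$, and
$v_0v_2v_3$ with $v_1v_2v_3$.
These identifications take outer faces to inner faces and preserve the
order of the vertices, as do the gluings in the block.
Their total effect is therefore to identify the two boundary faces of
the block by the order-preserving map.
This proves (1).

If $S$ contains no meridian disk, then there is no replacement or
subdivision, and a plain tetrahedron is deleted.
Otherwise at least one block is lost.
The subdivision adds seven plain tetrahedra, and an exceptional
$V(\lambda)$ adds at most three.
This proves (2).

Let $Y'$ be the manifold containing an admissible sphere $S$.
If a block was replaced, then $S$ gives a compressing disk of slope
$\lambda$ in the exterior of its core.
This exterior is thus the connected sum of a closed manifold $Y_0$ and a
solid torus.
Hence $Y'=Y_0\#(S^1\times S^2)$ and $Y=Y_0\#L$, where $L$ is a union of
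two solid tori.
Since $H_1(Y)$ is torsion-free, $L$ is $S^3$ or $S^1\times S^2$.
In all cases $H_1(Y')$ is torsion-free, and $Y'$ is free if and only if
$Y$ is.
No $\mathbb{R}P^3$ or $L(3,1)$ can be deleted in Lemma~\ref{lem:crush},
and (3) follows.
\end{proof}

The next lemma is close to the classification of planar surfaces in
layered solid tori in~\cite{JS03}.
We give a direct proof.

\begin{lemma} \label{lem:trivial}
Let $S$ be a normal or almost normal sphere in $\T$, and $V$ a block.
If every circle of $S\cap\partial V$ is trivial in $\partial V$, then
$S\cap V$ consists of vertex disks.
\end{lemma}

\begin{proof}
The surface $S\cap V$ is planar and its boundary circles are
null-homotopic in $V$.
Hence every loop in $S\cap V$ is null-homotopic in $V$.

Suppose that $S\cap V$ contains a quadrilateral or an octagon, and let
$\Delta$ be the outermost tetrahedron of $V$ containing one.
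A trivial normal circle in a one-vertex torus is the vertex link.
Since the layers outside $\Delta$ contain only triangles, $S$ has the
same number $a$ of arcs at each of the six corners of the outer faces of
$\Delta$.
Comparing the two corners at $v_0$, we find that $\Delta$ contains
either $m>0$ quadrilaterals separating $v_0v_3$ from $v_1v_2$, or the
octagon which meets $v_0v_3$ and $v_1v_2$ twice.

The inner faces of $\Delta$, with $v_0v_1$ identified with $v_2v_3$ and
$v_0v_2$ with $v_1v_3$, form a torus mapped into $V$.
In the first case the numbers of arcs at the corners $v_0,v_1,v_2$ of an
inner face are $a+m,a-m,a-m$, so this torus contains a curve of $S$
parallel to $v_1v_2$.
In the second case they are $a-1,a+1,a+1$, so it contains a curve of $S$
homotopic to $v_0v_3$.
Both cases are impossible, since no edge is null-homotopic in $V$.
\end{proof}

By removing a thin collar from each block, we obtain disjoint embedded
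solid tori.
Their boundaries cut a normal or almost normal sphere into planar
\textit{pieces}.
We call one of the cutting circles \textit{bad} if it is not
null-homotopic in its solid torus.
The piece found in the next proof is almost meridional in the sense of
Li~\cite{Li10}, apart from its trivial boundary circles.

\begin{lemma} \label{lem:innermost}
If $\T$ contains a normal or almost normal sphere $S$ which is not a
vertex link, then there is an admissible sphere for $\T$.
It can be chosen to be normal if $S$ is normal.
\end{lemma}

\begin{proof}
If all cutting circles are trivial, then $S$ is admissible by
Lemma~\ref{lem:trivial}.
If some circle is a meridian and none is bad, let $P$ be the piece
outside the solid tori which is adjacent to that circle.
We cap off $P$ with meridian disks and vertex disks to obtain an
admissible sphere in $\T$.

Otherwise take a bad circle $C$ which is innermost in $S$ among the bad
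circles, and let $P$ be the piece of the innermost disk adjacent to $C$.
Then $C$ is the only bad circle of $\partial P$.
If $P$ were in a solid torus, $C$ would be null-homotopic there.
Hence $P$ lies outside the solid tori.
Let $\lambda$ be the slope of $C$.
The other circles of $\partial P$ on the same torus are trivial, since a
meridian would cross $C$.
We replace that block with $V(\lambda)$ and cap off $P$ as before.
The resulting sphere contains exactly one meridian disk of $V(\lambda)$.
\end{proof}

\begin{lemma} \label{lem:existence}
Let $\T$ be a compressed triangulation of a connected free manifold $Y$.
Suppose that $\T$ has a block or that $Y$ is not $S^3$.
Then there is an admissible sphere for $\T$.
If no admissible sphere is normal, then every admissible sphere contains
a meridian disk.
\end{lemma}

\begin{proof}
We may assume that no admissible sphere is normal.
Then $\T$ is $0$-efficient by Lemma~\ref{lem:innermost}.
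By Lemma~\ref{lem:efficient}, $Y$ is $S^3$, and so $\T$ has a block $V$.
We claim that $\T$ has one vertex and that no almost normal sphere in
$\T$ meets $V$ only in vertex disks, where we include the case that it
misses $V$.

Remove the interior of $V$, and layer tetrahedra on the exposed faces
until all three edges of $\partial V$ have been covered.
We obtain a triangulated manifold bounded by a one-vertex torus.
Normal surfaces extend as products over layered tetrahedra.
By Lemma~\ref{lem:slopes}, only finitely many slopes on $\partial V$
occur in the boundaries of normal surfaces outside $V$.
Choose a slope $\sigma$ which is neither one of these nor exceptional,
and which meets the longitude of the core of $V$ at least twice.
Let $\T_\sigma$ be obtained by replacing $V$ with $V(\sigma)$.
Its manifold has nontrivial first homology.

Suppose that the claim is false.
Then $\T_\sigma$ also has more than one vertex or contains an almost
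normal sphere.
By Lemma~\ref{lem:efficient}, it contains a normal sphere $S$ which is
not a vertex link.
If all circles of $S\cap\partial V(\sigma)$ were trivial, then
Lemma~\ref{lem:trivial} would let us move $S$ back to $\T$, which
contradicts $0$-efficiency.
Hence one of these circles is essential, and it is bad by the choice of
$\sigma$.
The proof of Lemma~\ref{lem:innermost} gives a piece $P$ of $S$ outside
the solid tori with exactly one bad boundary circle $C$.
No circle of $\partial P$ has slope $\sigma$ on $\partial V$, so the
circles of $\partial P-C$ on $\partial V$ are trivial.
Thus we may restore $V$, replace the block on which $C$ lies, and cap
off $P$.
This gives a normal admissible sphere for $\T$, a contradiction.

By the claim and Lemma~\ref{lem:efficient}, $\T$ contains an almost
normal sphere, and Lemma~\ref{lem:innermost} gives an admissible sphere.
An admissible sphere without meridian disks would be an almost normal
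sphere in $\T$ of the kind excluded by the claim.
\end{proof}

\begin{theorem} \label{thm:filling}
The problems of deciding whether a filling description represents a free
manifold, and whether it represents $S^3$, lie in NP.
\end{theorem}

\begin{proof}
It suffices to treat the first problem, since $S^3$ is the only
connected free manifold with trivial first homology.
Let $\T_0$ be the compressed triangulation obtained from the input.
A certificate consists of admissible spheres defining successive
reductions $\T_0,\T_1,\ldots,\T_r$, where $\T_r$ has no blocks, and of
the certificates of~\cite{Ivanov08,Schleimer11} that the components of
$\T_r$ are $3$-spheres.
The verifier also checks that every $\T_i$ has torsion-free first
homology.
By Lemma~\ref{lem:reduction}, the verification takes polynomial time and
succeeds only for a free manifold.

Conversely, suppose that the manifold is free.
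By Lemma~\ref{lem:reduction}, any sequence of reductions has length at
most $c(\T_0)$, and its terms have polynomial size and represent free
manifolds.
It remains to show that a component $\T$ satisfying the hypothesis of
Lemma~\ref{lem:existence} has a reduction whose data have polynomially
many digits.

Let $S$ be an admissible sphere for $\T$, chosen to be normal if
possible.
If a block is replaced, then $\lambda$ spans the kernel of
$H_1(\partial X;\mathbb{Q})\to H_1(X;\mathbb{Q})$, where $X$ is the
exterior of the core of the block.
Hence $\lambda$ is determined by the block and can be computed in
polynomial time.

Consider the nonnegative integer solutions $F$ of the matching equations
for $S$ which satisfy the following conditions.
\begin{itemize}
\item[(a)] Every coordinate which vanishes for $S$ vanishes for $F$.
\item[(b)] $F$ has at most one octagon, and at most one meridian disk in
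$V(\lambda)$ if a block is replaced.
\item[(c)] $\chi(F)\geq1$.
\end{itemize}
The sphere $S$ is such a solution.
Choose $F$ with the least sum of coordinates.
It is not a sum of two nonzero nonnegative integer solutions, since one
of the summands would satisfy (a)--(c).
There are $N=O(c(\T))$ unknowns.
If $Q$ bounds the coefficients of the equations, Cramer's rule and
Carath\'eodory's theorem bound the coordinates of $F$ by $(NQ)^{O(N)}$
(cf.~\cite[Section~6]{HLP99}).
Thus they have polynomially many digits.

The surface $F$ is connected.
It is not a projective plane, since the manifold containing it is
orientable and has torsion-free first homology.
Hence it is a sphere.
The coordinates of a vertex link are $0$ or $1$.
If $F$ were a vertex link, then $S-F$ would be nonnegative by (a), and
$F$ would be a component of $S$, which is impossible.
Therefore $F$ is admissible, where we regard it as a sphere in $\T$ if
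it has no meridian disk in $V(\lambda)$.
If $F$ is not normal, then neither is $S$, and $F$ contains a meridian
disk by Lemma~\ref{lem:existence}.
So the reduction along $F$ is defined.
\end{proof}

\begin{proposition} \label{prop:time}
For a filling description of size $n$ with $t\geq2$ tetrahedra, both
problems of Theorem~\ref{thm:filling} can be solved deterministically in
time $t^{O(t)}n^{O(1)}$.
\end{proposition}

\begin{proof}
At each stage, we answer negatively if the first homology has torsion.
Otherwise we try every component, every choice of at most one block to
replace, and every compatible set of coordinates allowed to be nonzero.
There are $2^{O(t)}$ choices.
For each of them, minimizing the sum of coordinates subject to (b) and
(c) is an integer program with $O(t)$ variables.
It can be solved in time $t^{O(t)}n^{O(1)}$~\cite{Kannan87}.
If one of the minimizers defines a reduction, we perform it and start
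the next stage.
There are $O(t)$ stages.

Suppose that no reduction is found.
By the proof of Theorem~\ref{thm:filling}, the manifold is free if and
only if no block is left and every component is $S^3$.
We decide this with the singly exponential algorithm for ordinary
triangulations (see~\cite{JR03,Burton14}).
\end{proof}

\begin{example} \label{ex:twist}
Let $K$ be a knot given by a diagram with $\tau\geq2$ twist regions and
$c$ crossings, where the number of crossings in each region is written
in binary.
Encircle each region with a trivial knot and remove its full twists.
The resulting link has $O(\tau)$ crossings, so its exterior has a
triangulation with $O(\tau)$ tetrahedra~\cite{HLP99}.
Filling the new components along slopes $1/k_i$ with $|k_i|\leq c$ gives
the exterior of $K$.
Hence the double of the exterior of $K$ has a filling description with
$O(\tau)$ tetrahedra.

The double is $S^1\times S^2$ if $K$ is trivial, and contains an
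incompressible torus otherwise.
Thus $K$ is trivial if and only if the double is free.
By Theorem~\ref{thm:filling} and Proposition~\ref{prop:time}, unknot
recognition for these diagrams lies in NP and can be solved in time
$\tau^{O(\tau)}(\log c)^{O(1)}$.
\end{example}

\section{Normal curves and their exteriors}
\label{sec:curves}

In this section, we pass from normal coordinates to filling
descriptions.
This gives short certificates for Heegaard diagrams and for knots on
surfaces.

\begin{theorem} \label{thm:curves}
The following problems lie in NP.
\begin{enumerate}
\item
Decide whether a compressed Heegaard diagram represents $S^3$.
\item
Given a triangulation of $S^3$, a closed surface which is a subcomplex,
and a knot $K$ on this surface given by normal coordinates in binary,
decide whether $K$ is trivial.
\end{enumerate}
\end{theorem}

A \textit{band system} in an oriented surface is a subsurface $R$ made
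of rectangles called \textit{switches}, of \textit{bands} whose ends are
attached to the top and bottom sides of the switches, and of separate
annuli.
Each band or annulus $a$ has a positive integer \textit{weight} $w(a)$,
and at each switch the ends on the top and on the bottom have the same
total weight.
Placing $w(a)$ parallel strands in each $a$ and joining them across the
switches, we obtain the multicurve \textit{carried} by $R$.

Fix a switch, and let $a$ and $b$ be the bands of the rightmost ends on
its top and bottom.
We use the following moves, and also those with top and bottom
exchanged.
\begin{itemize}
\item[(i)]
If $a=b$, cut this band off the switch as an annulus.
\item[(ii)]
If $a\neq b$ and $w(a)=w(b)$, cut the two ends off the switch and join
them, so that $a$ and $b$ become one band.
\item[(iii)]
If $w(a)>w(b)$, cut a strip of weight $w(b)$ from the side of $a$ and
add it to $b$.
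The end of $b$ moves next to the other end of $a$, and $w(a)$ decreases
by $w(b)$.
\item[(iv)]
Suppose that the other end of $a$ is on the bottom of the same switch,
and that the ends to its right have total weight $s$ with $0<s<w(a)$.
Replace $w(a)$ with $w(a)-ks\in\{1,\ldots,s\}$.
\end{itemize}
A switch without ends is deleted.
The first three moves replace $R$ with a subsurface which carries the
same multicurve.
In (iv), the core of $a$ closes up across the switch to a simple closed
curve $C$, around which $s$ strands spiral.
This move keeps $R$ and changes the multicurve by the $k$-th power of a
Dehn twist along $C$.

The proof of Theorem~\ref{thm:curves} rests on two lemmas.
The first is a form of the accelerated splitting arguments
of~\cite{AHT06,EN13} (see also~\cite{Bell21,LY24}).
We include a proof because the dependence on the genus matters here.

\begin{lemma} \label{lem:bands}
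A band system with $e$ bands, each of weight at most $W$, can be turned
into a union of annuli by $O(e^3(1+\log W))$ moves, which can be found
in polynomial time.
\end{lemma}

\begin{proof}
We work at one switch until it is deleted, and use (iv) whenever it
applies.
The moves (i) and (ii) decrease the number of bands, so they occur at
most $e$ times.
Call a maximal run of moves (iii) and (iv) which decrease the weight of
the same band $a$ a \textit{phase}.

If the ends of $a$ are on opposite sides of the current switch, then the
number $s$ is constant during the phase.
After at most one move (iv) we have $w(a)\leq s$, and then no end is
moved twice.
Otherwise every move removes an end from the side opposite to $a$.
Hence a phase has at most $2e+1$ moves.

Consider consecutive phases which are not separated by (i) or (ii).
Suppose that the $i$-th phase lowers the weight of the band $a_i$ from
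$x_i$ to $y_i$.
Its end is still rightmost when the next phase begins, so
$y_{i+1}\leq x_{i+1}-y_i$.
If $y_{i+1}>x_{i+1}/2$, then $y_i<y_{i+1}$.
Weights never increase, so the bands $a_i$ are distinct as long as the
numbers $y_i$ increase.
Therefore, among any $e+1$ such phases, one divides a weight by at least
two.
This happens at most $e\log_2W$ times, since the sum of $\log_2w(a)$
over all bands never increases.
Thus there are $O(e^2(1+\log W))$ phases.
\end{proof}

\begin{lemma} \label{lem:exterior}
Let $Z$ be a triangulated closed $3$-manifold, $\Sigma$ a closed
orientable surface which is a subcomplex of $Z$, and $\gamma$ a normal
multicurve in $\Sigma$ with coordinates in binary.
In polynomial time we can construct a triangulated manifold bounded by
tori, and slopes on some of these tori, with the following properties.
\begin{enumerate}
\item
The filling along these slopes is the exterior in $Z$ of a sublink
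$\gamma'\subset\gamma$.
\item
Every component of $\gamma$ is isotopic in $\Sigma$ to a component of
$\gamma'$.
\end{enumerate}
We can also compute the slopes which $\Sigma$ determines on the unfilled
tori.
\end{lemma}

\begin{proof}
The multicurve $\gamma$ is carried by a band system $R_0$ with one
switch for each edge which it meets and one band for each type of normal
arc which it contains.
Let $R_0,\ldots,R_r$ be the sequence given by Lemma~\ref{lem:bands}, and
let $\gamma_i$ be the multicurve carried by $R_i$.
Put $N_i=R_i\times[-2,2]$.
We triangulate $\partial N_i$ according to the decomposition of $R_i$
into switches, bands and annuli.

Shrink $R_{i+1}$ into the interior of $R_i$, and identify $N_{i+1}$ with
$R_{i+1}\times[-1,1]\subset N_i$.
For a move (i), (ii) or (iii), put
$U_i=N_i-\operatorname{int}N_{i+1}$.
For a move (iv), remove in addition neighborhoods of
$C\times\{3/2\}$ and $C\times\{-3/2\}$, and give them the slopes
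$\pm1/k$ and $\mp1/k$ with respect to the surface framing.
These two surgeries form an annulus twist (cf.~\cite{Osoinach06}).
They do not change $N_i$ relative to its boundary, and they apply the
$k$-th power of a Dehn twist to the levels between them.
We choose the signs so that this undoes the move.
In every case, the filling of $U_i\cup N_{i+1}$ is homeomorphic to $N_i$
relative to the boundary, by a map which takes $\gamma_{i+1}$ to
$\gamma_i$ and preserves the surface framing.

Let $e$ be the number of bands of $R_0$.
Each $R_i$ has $O(e)$ switches, bands and annuli, and the manifold $U_i$
depends only on their arrangement and on the type of the move.
The weights enter only through the slopes.
Hence we can triangulate $U_i$, extending the triangulations of
$\partial N_i$ and $\partial N_{i+1}$, in time polynomial in $e$.
The required manifold is
\[
(Z-\operatorname{int}N_0)\cup U_0\cup\cdots\cup U_{r-1}.
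\]
Indeed, $R_r$ is a union of annuli, and $\gamma'$ consists of one strand
from each of them.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:curves}]
Let $(\Sigma,\alpha,\beta)$ be a compressed Heegaard diagram of genus
$g$ which represents $Y$.
Place $\alpha$ and $\beta$ on two different levels of
$\Sigma\times S^1$, and let $\alpha'\cup\beta'$ be the sublink given by
Lemma~\ref{lem:exterior}.
Then $(\Sigma,\alpha',\beta')$ also represents $Y$.
The lemma gives, in polynomial time, a filling description of the
manifold $Y^*$ obtained by surgery on $\alpha'\cup\beta'$ with the
surface framing.

This surgery amounts to cutting $\Sigma\times S^1$ along the two levels,
attaching $2$-handles along all copies of $\alpha'$ and $\beta'$, and
gluing the resulting boundary spheres in pairs.
The two halves become punctured copies of $Y$ and $-Y$.
The level of $\alpha'$ gives $|\alpha'|-g+1$ pairs of spheres, where
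$|\cdot|$ is the number of components, and similarly for $\beta'$.
Hence
\[
Y^*\cong Y\#(-Y)\#m(S^1\times S^2),\qquad m=|\alpha'|+|\beta'|-2g+1.
\]
It follows that $Y$ is $S^3$ if and only if $Y^*$ is free and has first
Betti number $m$.
Theorem~\ref{thm:filling} now proves (1).

For (2), Lemma~\ref{lem:exterior} gives a filling description of the
double of the exterior of $K$.
As in Example~\ref{ex:twist}, the double is free if and only if $K$ is
trivial, and we apply Theorem~\ref{thm:filling} again.
\end{proof}

\begin{example}
Let $(\Sigma,\alpha,\beta)$ be a compressed Heegaard diagram.
Let $f=T_1^{k_1}\cdots T_l^{k_l}$, where $T_i$ is the Dehn twist along a
normal curve $C_i$, and all coordinates and exponents are written in
binary.
The effect of each factor on normal coordinates can be computed in
polynomial time~\cite{SSS08}.
If $C_i$ meets the edges $w_i$ times, the factor multiplies the total
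weight by at most $1+|k_i|w_i^2$.
Hence the coordinates of $f(\alpha)$ have polynomially many digits.
By Theorem~\ref{thm:curves}, the problem of deciding whether regluing
the Heegaard splitting by $f$ gives the $3$-sphere lies in NP.
\end{example}

\begin{thebibliography}{99}

\bibitem{AHT06}
I.~Agol, J.~Hass and W.~Thurston,
\textit{The computational complexity of knot genus and spanning area},
Trans. Amer. Math. Soc. \textbf{358} (2006), 3821--3850.

\bibitem{BS26}
J.~A.~Baldwin and S.~Sivek,
\textit{$3$-manifold decision problems and Riemann hypotheses},
arXiv:2611.06705.

\bibitem{Bell21}
M.~C.~Bell,
\textit{Simplifying triangulations},
Discrete Comput. Geom. \textbf{66} (2021), 1--11.

\bibitem{Burton14}
B.~A.~Burton,
\textit{A new approach to crushing $3$-manifold triangulations},
Discrete Comput. Geom. \textbf{52} (2014), 116--139.

\bibitem{EM25}
H.~Ennes and C.~Maria,
\textit{Compressed data structures for Heegaard splittings},
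preprint, 2025.

\bibitem{EN13}
J.~Erickson and A.~Nayyeri,
\textit{Tracing compressed curves in triangulated surfaces},
Discrete Comput. Geom. \textbf{49} (2013), 823--863.

\bibitem{HLP99}
J.~Hass, J.~C.~Lagarias and N.~Pippenger,
\textit{The computational complexity of knot and link problems},
J. ACM \textbf{46} (1999), 185--211.

\bibitem{Ivanov08}
S.~V.~Ivanov,
\textit{The computational complexity of basic decision problems in
$3$-dimensional topology},
Geom. Dedicata \textbf{131} (2008), 1--26.

\bibitem{JR03}
W.~Jaco and J.~H.~Rubinstein,
\textit{$0$-efficient triangulations of $3$-manifolds},
J. Differential Geom. \textbf{65} (2003), 61--168.

\bibitem{JRT09}
W.~Jaco, J.~H.~Rubinstein and S.~Tillmann,
\textit{Minimal triangulations for an infinite family of lens spaces},
J. Topol. \textbf{2} (2009), 157--180.

\bibitem{JS03}
W.~Jaco and E.~Sedgwick,
\textit{Decision problems in the space of Dehn fillings},
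Topology \textbf{42} (2003), 845--906.

\bibitem{Kannan87}
R.~Kannan,
\textit{Minkowski's convex body theorem and integer programming},
Math. Oper. Res. \textbf{12} (1987), 415--440.

\bibitem{Lackenby26}
M.~Lackenby,
\textit{A polynomial upper bound on Reidemeister moves for each link
type},
arXiv:2602.09923.

\bibitem{LY24}
M.~Lackenby and M.~Yazdi,
\textit{Bounds for the number of moves between pants decompositions, and
between triangulations},
preprint, 2024.

\bibitem{Li10}
T.~Li,
\textit{Thin position and planar surfaces for graphs in the $3$-sphere},
Proc. Amer. Math. Soc. \textbf{138} (2010), 333--340.

\bibitem{Osoinach06}
J.~K.~Osoinach, Jr.,
\textit{Manifolds obtained by surgery on an infinite number of knots in
$S^3$},
Topology \textbf{45} (2006), 725--733.

\bibitem{Rubinstein95}
J.~H.~Rubinstein,
\textit{An algorithm to recognize the $3$-sphere},
Proceedings of the International Congress of Mathematicians (Z\"urich,
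1994), Birkh\"auser, 1995, 601--611.

\bibitem{SSS08}
M.~Schaefer, E.~Sedgwick and D.~\v{S}tefankovi\v{c},
\textit{Computing Dehn twists and geometric intersection numbers in
polynomial time},
Proceedings of the 20th Canadian Conference on Computational Geometry,
2008, 111--114.

\bibitem{Schleimer11}
S.~Schleimer,
\textit{Sphere recognition lies in NP},
Proc. Sympos. Pure Math. \textbf{82}, Amer. Math. Soc., 2011, 183--213.

\bibitem{Thompson94}
A.~Thompson,
\textit{Thin position and the recognition problem for $S^3$},
Math. Res. Lett. \textbf{1} (1994), 613--630.

\bibitem{Zentner18}
R.~Zentner,
\textit{Integer homology $3$-spheres admit irreducible representations
in $\mathrm{SL}(2,\mathbb{C})$},
Duke Math. J. \textbf{167} (2018), 1643--1712.

\end{thebibliography}

\end{document}
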